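\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\lk}{\mathrm{lk}}
\newcommand{\aaa}{\mathfrak{a}}

\begin{document}

\title[Shifting strongly edge decomposable spheres]
{A short proof of Murai's theorem on algebraic shifting of strongly edge decomposable spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murai showed that the exterior and symmetric shifted complexes of a strongly edge decomposable complex are pure and lie in the shifted complex of a cyclic polytope. We derive all of these assertions from one inequality, which is proved by linear algebra for both kinds of shifting at once. The same inequality gives a short proof of the converse theorem.
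\end{abstract}

\maketitle

\section{Introduction}

Kalai's algebraic shifting replaces a simplicial complex $\Gamma$ by a shifted complex with the same face numbers. It has an exterior version $\Delta^e$, defined over any infinite field, and a symmetric version $\Delta^s$, defined in characteristic $0$ (see \S 3). Throughout, $\Delta$ stands for either one. Write $C(n,d)$ for the boundary complex of the cyclic $d$-polytope with $n$ vertices. A conjecture of Kalai and Sarkaria (see \cite{K}) predicts that
\begin{equation}\label{ubr}
\Delta(\Gamma)\subset\Delta^s\big(C(n,d)\big)
\end{equation}
for every simplicial $(d-1)$-sphere $\Gamma$ with $n$ vertices. Murai \cite{M} proved this for the strongly edge decomposable spheres of Nevo \cite{N}, and for a wider class of complexes. The purpose of this paper is to simplify his proof.

We begin with the definitions. Put $[n]=\{1,\dots,n\}$ and $[a,b]=\{i\in\mathbb Z: a\le i\le b\}$. A complex on $[n]$ is \textit{shifted} if replacing a vertex of a face by a smaller vertex outside that face always gives a face. (The vertices are ordered the other way in \cite{M}.) The \textit{$h$-vector} of a $(d-1)$-dimensional complex $\Gamma$ is given by
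$$h(\Gamma,t)=\sum_{j=0}^d h_j(\Gamma)t^j=\sum_{F\in\Gamma}t^{|F|}(1-t)^{d-|F|},$$
and it is \textit{symmetric} if $h_j(\Gamma)=h_{d-j}(\Gamma)$ for all $j$. Note that $h(\Gamma,1)$ counts the faces with $d$ elements.

The \textit{link} of a face $F$ is $\lk_\Gamma(F)=\{G: G\cap F=\emptyset,\ G\cup F\in\Gamma\}$. The \textit{contraction} of an edge $\{u,v\}$ is the image of $\Gamma$ under the map that sends $u$ to $v$ and fixes the other vertices. The edge satisfies the \textit{Link condition} if $\lk_\Gamma(\{u\})\cap\lk_\Gamma(\{v\})=\lk_\Gamma(\{u,v\})$.

\begin{definition}[\cite{N,M}]\label{sed}
The class of \textit{strongly edge decomposable} complexes is the smallest class that contains the boundaries of simplices, including $\{\emptyset\}$, and contains every pure complex having an edge which satisfies the Link condition and whose contraction and link are in the class.
\end{definition}

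\begin{exam}
An edge of a graph satisfies the Link condition exactly when it lies on no $3$-cycle. So every connected graph with a single cycle is strongly edge decomposable. In particular, members of the class need not be manifolds.
\end{exam}

Here is the main theorem of \cite{M}.

\begin{theorem}[Murai]\label{main}
Let $\Gamma$ be a strongly edge decomposable complex of dimension $d-1\geq 0$ with $n$ vertices. Then $h(\Gamma)$ is symmetric. Moreover, for both $\Delta=\Delta^e$ and $\Delta=\Delta^s$, the complex $\Delta(\Gamma)$ is pure and \eqref{ubr} holds.
\end{theorem}

The proof in \cite{M} treats the two shiftings separately. For $\Delta^s$ it establishes the strong Lefschetz property, first obtained by Babson and Nevo \cite{BN}, using Wiebe's theorem on initial ideals and an explicit regular sequence. For $\Delta^e$ it uses the nongeneric shifting of \cite{Mcyc} and results of Nevo on shifting cones. Purity comes from Kalai's criterion for Cohen--Macaulayness. The strong Lefschetz property is now known for all spheres \cite{A,PP}, but those much deeper results concern only the symmetric case.

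We use none of these tools. We count the faces in certain lexicographic tails of $\Delta(\Gamma)$ and show that these counts are subadditive under contraction (Proposition \ref{key}). Induction bounds the counts by the $h$-vector, and both purity and \eqref{ubr} can be read off from the bounds. We quote only two facts, both due to Kalai: $\Delta(\Gamma)$ is a complex with the same face numbers as $\Gamma$, and the right side of \eqref{ubr} has an explicit list of facets.

The idea of specializing along an edge goes back to Whiteley \cite{W}. The degeneration we use is Murai's \cite[\S 2]{M}, although we need only one inclusion of ideals and no initial ideal. Proposition \ref{key} has two close predecessors. Babson and Nevo \cite[Proposition 5.1]{BN} show, for both shiftings, that the absence of one particular face passes from the contraction and the link to $\Gamma$. Keehn and Nevo \cite[Proposition 3.5]{KN} compare tails of the exterior shifting of a surface before and after a vertex split. Our contribution is the inequality for a family of tails large enough to give the whole theorem.

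Murai also proved a converse, so that the conditions above characterize the shifted complexes of strongly edge decomposable spheres.

\begin{theorem}[Murai]\label{converse}
Let $n>d>0$, and let $\Sigma\subset\Delta^s(C(n,d))$ be a pure shifted $(d-1)$-dimensional complex on $[n]$ with symmetric $h$-vector. Then there is a strongly edge decomposable squeezed sphere $\Gamma$ with $\Delta^e(\Gamma)=\Delta^s(\Gamma)=\Sigma$.
\end{theorem}

His proof depends on the computation of generic initial ideals of squeezed balls in \cite{Msq}. We replace that computation by Proposition \ref{key} and an induction on Young diagrams.

In \S 2 we recall how $h$-vectors behave under contraction. The inequality is proved in \S 3, and Theorem \ref{main} in \S 4. Theorem \ref{converse} is proved in \S 5, on which nothing earlier depends.

\section{The Link condition and $h$-vectors}

The following lemma is known \cite{N,M}. We include its proof for completeness.

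\begin{lemma}\label{hvec}
Let $\Gamma$ be strongly edge decomposable of dimension $d-1$. Then $h(\Gamma)$ is symmetric. If $C$ and $L$ are the contraction and the link of an edge $\{u,v\}$ as in Definition \ref{sed}, then $\dim C=d-1$, $\dim L=d-3$ and
\begin{equation}\label{hrec}
h(\Gamma,t)=h(C,t)+t\,h(L,t).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the number of vertices. The boundary of a simplex has $h(\Gamma,t)=1+t+\dots+t^d$. Now let $\{u,v\}$ be as in the statement. Purity gives $\dim L=d-3$. If $\dim C<d-1$, then every facet of $\Gamma$ contains $u$ and $v$, so $C$ is a cone over $L$. Then $h_{d-1}(C)=h_{d-1}(L)=0$, which contradicts the symmetry of $h(C)$. Hence $\dim C=d-1$.

Let $F$ be a set avoiding $u$ and $v$. By the Link condition, the three sets $F\cup\{u\}$, $F\cup\{v\}$, $F\cup\{u,v\}$ are all faces of $\Gamma$ if $F\in L$, and at most one of them is a face otherwise. Thus $\Gamma$ has the face numbers of $C$, plus one face of size $|F|+1$ and one of size $|F|+2$ for each $F\in L$. Since $t(1-t)+t^2=t$, this is \eqref{hrec}. Symmetry follows from \eqref{hrec} and the induction hypothesis.
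\end{proof}

\section{Algebraic shifting}

Let $K$ be an infinite field and $\Gamma$ a complex with vertex set $V$, where $|V|=n$. Let $R$ be the exterior algebra (the \textit{exterior case}) or the polynomial ring (the \textit{symmetric case}, with $\mathrm{char}\,K=0$) over $K$ on variables $x_i$, $i\in V$. Let $I_\Gamma\subset R$ be generated by the monomials $x_F=\prod_{i\in F}x_i$ with $F\notin\Gamma$, and put $A(\Gamma)=R/I_\Gamma$.

Take a generic basis $y_1,\dots,y_n$ of $R_1$. Write the monomials of degree $j$ as $y_{i_1}\cdots y_{i_j}$ with $i_1\le\dots\le i_j$ (strictly increasing in the exterior case), and order them lexicographically by $(i_1,\dots,i_j)$. A monomial is \textit{standard} if its image in $A(\Gamma)$ is not in the span of the images of earlier ones. The $j$-element faces of the shifted complexes are given by
\begin{align*}
\Delta^e(\Gamma):&\quad \{i_1,i_2,\dots,i_j\}, && y_{i_1}\cdots y_{i_j}\text{ standard};\\
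\Delta^s(\Gamma):&\quad \{i_1-j+1,\,i_2-j+2,\dots,i_j\}, && y_{i_1}\cdots y_{i_j}\text{ standard},\ i_1\ge j.
\end{align*}
These are Kalai's definitions. After the relabeling $i\mapsto n+1-i$ they agree with the definitions by generic initial ideals used in \cite{M}. In both cases $\Delta(\Gamma)$ is a shifted complex on $[n]$ with the same face numbers as $\Gamma$. See \cite{H,Kd,K} for these facts.

For integers $a,j\ge0$ and $s\ge1$, define
$$N_j^{a,s}(\Gamma)=\big|\{F\in\Delta(\Gamma): |F|=j,\ F\cap[a]=\emptyset,\ [a+1,a+s]\not\subset F\}\big|.$$
The last condition is automatic when $s>j$. We first express this number as a dimension. For $j\geq1$ and a sufficiently long sequence $\ell=(\ell_1,\ell_2,\dots)$ of linear forms, let
$$\aaa(\ell)=\begin{cases}
(\ell_1,\dots,\ell_p,\ \ell_{p+1}\ell_{p+2}\cdots\ell_{p+s}),\quad p=a, & \text{exterior case},\\
(\ell_1,\dots,\ell_p,\ \ell_{p+1}^{\,s}),\quad p=a+j-1, & \text{symmetric case}.
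\end{cases}$$

\begin{lemma}\label{dict}
For $j\ge1$ we have $N_j^{a,s}(\Gamma)=\min_\ell\dim_K\big(A(\Gamma)/\aaa(\ell)\big)_j$, and the minimum is attained for general $\ell$.
\end{lemma}

\begin{proof}
The rank of a matrix of polynomials in $\ell$ is largest on a dense Zariski open set. So the minimum is attained for general $\ell$, and we may take $\ell_i=y_i$ for $i\le n$. A generator of $\aaa(\ell)$ that involves some $\ell_i$ with $i>n$ is then redundant. Hence $\aaa(\ell)_j$ is spanned by the monomials with $i_1\le p$, together with those whose first $s$ indices are $p+1,\dots,p+s$ (exterior case) or $p+1,\dots,p+1$ (symmetric case).

These monomials form an initial segment of the lexicographic order. Therefore the standard monomials outside the segment give a basis of $(A(\Gamma)/\aaa(\ell))_j$. By the definition of $\Delta(\Gamma)$, they correspond to the $j$-element faces that avoid $[a]$ and do not contain $[a+1,a+s]$.
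\end{proof}

\begin{proposition}\label{key}
Let $\{u,v\}$ be an edge of $\Gamma$ satisfying the Link condition, with contraction $C$ and link $L$. Then, for all $a,j,s\ge1$,
$$N_j^{a,s}(\Gamma)\le N_j^{a,s}(C)+N_{j-1}^{a-1,s}(L).$$
\end{proposition}

\begin{proof}
For $j=1$ this holds because $\Gamma$ has one more vertex than $C$ and the last term is $1$. Let $j\ge2$. Define ideals of $R$ by
$$P=(x_F: F\subset V\setminus\{u\},\ F\notin C),\qquad Q=(x_F: F\subset V\setminus\{u,v\},\ F\notin L),$$
and put $J=P+x_uQ$. Let $\ell$ be general and write $\aaa=\aaa(\ell)$.
\medskip

First we show that $N_j^{a,s}(\Gamma)\le\dim_K(R/(J+\aaa))_j$. For $t\in K\setminus\{0\}$, let $\varphi_t$ be the automorphism of $R$ that sends $x_v$ to $tx_v-x_u$ and fixes the other variables. A generator of $P$ not involving $x_v$ lies in $I_\Gamma$ and is fixed by $\varphi_t$. Any other generator is $\pm x_vx_F$ with both $x_ux_F$ and $x_vx_F$ in $I_\Gamma$, and $tx_vx_F=\varphi_t((x_u+x_v)x_F)$. So $P\subset\varphi_t(I_\Gamma)$.

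For each generator $x_F$ of $Q$, the Link condition says that $x_ux_F$ or $x_vx_F$ lies in $I_\Gamma$. Put $g_F(t)=x_ux_F$ if the former does, and $g_F(t)=(x_u-tx_v)x_F$ otherwise. Let $J_t$ be generated by $P$ and all the $g_F(t)$. Then $J_0=J$, and $J_t\subset\varphi_t(I_\Gamma)$ for $t\ne0$. The space $(J_t+\aaa)_j$ is spanned by vectors depending polynomially on $t$, so for some $t\ne0$ its dimension is at least its dimension at $t=0$. For this $t$, Lemma \ref{dict} applied to the sequence $\varphi_t^{-1}(\ell)$ gives
$$N_j^{a,s}(\Gamma)\le\dim_K\big(R/(\varphi_t(I_\Gamma)+\aaa)\big)_j\le\dim_K\big(R/(J+\aaa)\big)_j.$$

Second, we bound the right side. Put $Q'=Q+(x_u)$ in the exterior case and $Q'=Q$ in the symmetric case. Since $x_uQ'\subset J$ and $R/(J+(x_u))=A(C)$, there is an exact sequence
$$\big(R/(Q'+\aaa)\big)_{j-1}\xrightarrow{\ x_u\ }\big(R/(J+\aaa)\big)_j\longrightarrow\big(A(C)/\aaa\big)_j\longrightarrow0.$$
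The third term has dimension $N_j^{a,s}(C)$ by Lemma \ref{dict}.

The dimension of the first term is smallest for general $\ell$, so we may bound it by specializing $\ell$. Take $\ell_1=x_v$ and, in the symmetric case, also $\ell_2=x_u$. The quotient of $R/Q'$ by these forms is $R/(Q+(x_u,x_v))=A(L)$. Of the $p$ linear generators of $\aaa$, there remain $a-1$ in the exterior case and $(a-1)+(j-1)-1$ in the symmetric case. So the remaining generators are exactly those prescribed by Lemma \ref{dict} for $N_{j-1}^{a-1,s}(L)$. Choosing them generally, we see that the first term has dimension at most $N_{j-1}^{a-1,s}(L)$.
\end{proof}

\section{The upper bound relation}

\begin{proposition}\label{bound}
Let $\Gamma$ be strongly edge decomposable of dimension $d-1$. Let $0\le j\le d$, $s\ge1$ and $a=d-j+1$. Then
\begin{itemize}
\item[(i)] $N_j^{a,s}(\Gamma)\le h_j(\Gamma)$;
\item[(ii)] $N_j^{a,s}(\Gamma)=0$ if $s\le 2j-d$.
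\end{itemize}
\end{proposition}

\begin{proof}
The case $j=0$ is trivial, so let $j\ge1$. If $\Gamma$ is the boundary of a simplex, then $h_j(\Gamma)=1$ and $\Delta(\Gamma)$ has vertex set $[d+1]=[a+j]$. The only $j$-subset avoiding $[a]$ is $[a+1,a+j]$. This gives (i), and also (ii) because $2j-d\le j$.

Otherwise, apply Proposition \ref{key} to an edge as in Definition \ref{sed}. Replacing $(d,j)$ by $(d-2,j-1)$ lowers $a$ by one and leaves $2j-d$ unchanged. So both claims follow from Lemma \ref{hvec} by induction on the number of vertices. (If $j=d$, the term for the link is $0$, as the link has no face with $d-1$ elements.)
\end{proof}

Every set $G$ of $d$ positive integers can be written in exactly one way as
$$G=[d-j]\cup G^+,\qquad |G^+|=j,\quad G^+\cap[d-j+1]=\emptyset,$$
namely by letting $d-j+1$ be the least positive integer outside $G$. In particular $G^+$ determines $G$. For a set $H$ of at most $d$ positive integers, let $\overline H$ be the $d$-set obtained by adding the $d-|H|$ smallest positive integers outside $H$. Then
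\begin{equation}\label{interval}
\overline H=G\iff G^+\subset H\subset G.
\end{equation}

A $d$-set $G$ is \textit{admissible} if $[k+1,d-k+2]\subset G$ for every positive integer $k\notin G$. Kalai \cite[p.\ 405]{Kd} showed that $\Delta^s(C(n,d))$ is generated by the admissible $d$-subsets of $[n]$. Let $j=|G^+|$. The condition for the least such $k$, namely $k=d-j+1$, reads
\begin{equation}\label{adm}
[d-j+2,\,j+1]\subset G^+.
\end{equation}
If \eqref{adm} holds, then every larger $k\notin G$ exceeds both $j+1$ and $d-j+1$, so $[k+1,d-k+2]$ is empty. Thus $G$ is admissible if and only if \eqref{adm} holds.

\begin{proof}[Proof of Theorem \ref{main}]
The $h$-vector is symmetric by Lemma \ref{hvec}. Let $\mathcal F_j$ be the set of $j$-element faces of $\Delta(\Gamma)$ that avoid $[d-j+1]$. The map $G\mapsto G^+$ is an injection from the $d$-element faces of $\Delta(\Gamma)$ to $\mathcal F_0\cup\dots\cup\mathcal F_d$. Its source has $\sum_jh_j(\Gamma)$ elements, while $|\mathcal F_j|\le h_j(\Gamma)$ by Proposition \ref{bound}(i) with $s=j+1$. So the map is a bijection.

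Now let $H\in\Delta(\Gamma)$. By \eqref{interval}, the set $(\overline H)^+$ is contained in $H$, so it belongs to some $\mathcal F_j$. By surjectivity, $\overline H\in\Delta(\Gamma)$. Hence $\Delta(\Gamma)$ is pure.

Finally, let $G$ be a facet of $\Delta(\Gamma)$ and $j=|G^+|$. If $2j\le d$, the interval in \eqref{adm} is empty. If $2j>d$, then \eqref{adm} follows from Proposition \ref{bound}(ii) with $s=2j-d$. So every facet is admissible, which is \eqref{ubr}.
\end{proof}

\section{Squeezed spheres}

We index squeezed spheres by partitions $\rho=(\rho_1\ge\rho_2\ge\cdots)$, padded with zeros. Let $l(\rho)$ be the number of nonzero parts. An \textit{order ideal} is a finite nonempty set of partitions closed under passing to smaller Young diagrams. We call it a \textit{$d$-ideal} if all its members have length at most $d/2$.

First we encode the complexes of Theorem \ref{converse}, following Kalai \cite{Kd}. For $l(\rho)\le d/2$ put $T(\rho)=\{\rho_r+d+2-r:1\le r\le l(\rho)\}$, and let
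$$U(\Sigma)=\{\rho: l(\rho)\le d/2,\ T(\rho)\in\Sigma\}.$$

\begin{lemma}\label{encode}
Let $\Sigma$ be a pure shifted $(d-1)$-dimensional complex with admissible facets and symmetric $h$-vector. Then $U=U(\Sigma)$ is a $d$-ideal, it determines $\Sigma$, and
\begin{equation}\label{hU}
h(\Sigma,t)=\sum_{\rho\in U}\big(t^{l(\rho)}+t^{l(\rho)+1}+\dots+t^{d-l(\rho)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Identify a $d$-set $G=\{g_1<\dots<g_d\}$ with the partition $(g_d-d,\dots,g_1-1)$, which has length $|G^+|$. Since $\Sigma$ is pure and shifted, its facets form an order ideal $M$, and a set $H$ with $|H|\le d$ is a face if and only if $\overline H\in M$. By \eqref{interval}, $h_j(\Sigma)$ is the number of members of $M$ of length $j$.

For $j\ge l(\rho)$ write $(\rho|j)=(\rho_1+1,\dots,\rho_j+1)$. Then $\overline{T(\rho)}=(\rho|l(\rho))$, so $U$ is a $d$-ideal. By \eqref{adm}, the partition $(\rho|j)$ is admissible if and only if $l(\rho)\le d-j$. This proves the inclusion $\subset$ in
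$$M=\{(\rho|j):\rho\in U,\ l(\rho)\le j\le d-l(\rho)\}.$$
For $k\le d/2$, the map $(\rho|d-k)\mapsto(\rho|k)$ injects the members of $M$ of length $d-k$ into those of length $k$. It is onto because $h_{d-k}(\Sigma)=h_k(\Sigma)$. Hence $(\rho|d-l(\rho))\in M$ for every $\rho\in U$, which gives the other inclusion. The lemma follows.
\end{proof}

For a $d$-ideal $U$, let $B_d(U)$ be the complex with facets
$$F_d(\rho)=[d+1-2l(\rho)]\cup\bigcup_{r=1}^{l(\rho)}\{\rho_r+d+2-2r,\ \rho_r+d+3-2r\},\qquad\rho\in U.$$
Kalai \cite{Ksq} proved that $B_d(U)$ is a $d$-ball and that each of its faces with at most $d/2$ elements lies on the boundary. This boundary is the \textit{squeezed sphere} $S_d(U)$. If $U=\{\emptyset\}$, it is the boundary of a simplex. Otherwise let $m$ be the largest part occurring in $U$, let $n=d+1+m$ be the largest vertex, and put
$$\hat U=\{\rho\in U:\rho_1<m\},\qquad\tilde U=\{(\rho_2,\rho_3,\dots):\rho\in U,\ \rho_1=m\}.$$
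These are a $d$-ideal and a $(d-2)$-ideal, both smaller than $U$. The next lemma is \cite[Lemma 5.2]{M}, for which we give a geometric proof.

\begin{lemma}\label{squeezed}
If $U\ne\{\emptyset\}$, then the edge $\{n,n-1\}$ of $S_d(U)$ satisfies the Link condition, with contraction $S_d(\hat U)$ and link $S_{d-2}(\tilde U)$. Consequently every $S_d(U)$ is strongly edge decomposable, and $h(S_d(U),t)$ is the right side of \eqref{hU}.
\end{lemma}

\begin{proof}
Write $B=B_{d-2}(\tilde U)$, and let $D$ be the cone over $B$ with apex $n-1$. A facet $F_d(\rho)$ contains $n$ exactly when $\rho_1=m$, and then it equals $F_{d-2}(\rho_2,\rho_3,\dots)\cup\{n-1,n\}$. So $B_d(U)$ is the union of $B_d(\hat U)$ and the cone over $D$ with apex $n$. If $\rho_1=m$, lowering by one all parts equal to $m$ gives some $\rho'\in\hat U$ with $F_d(\rho)\setminus\{n\}\subset F_d(\rho')$. Hence $D\subset B_d(\hat U)$. A $(d-1)$-dimensional face of the ball $B_d(U)$ lies in at most two facets, so in fact $D\subset S_d(\hat U)$.

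Thus $S_d(U)$ arises from $S_d(\hat U)$ by removing the interior of the ball $D$ and inserting the cone over $\partial D$ with apex $n$. Here $\partial D$ is the union of $B$ and the cone over $\partial B$ with apex $n-1$. So the link of $\{n,n-1\}$ is $\partial B$, and sending $n$ to $n-1$ restores $D$. If $F$ lies in the links of both $n$ and $n-1$, then $F\in B$, and $F\cup\{n-1\}$ is a face of $D$ that was not removed. Therefore $F\in\partial B$, which is the Link condition. The last assertion follows by induction on $|U|$, using \eqref{hrec}.
\end{proof}

\begin{lemma}\label{vanish}
Let $U$ be a $d$-ideal and $1\le k\le d/2$. If $\rho_k\le c$ for all $\rho\in U$, then every $k$-element face of $\Delta(S_d(U))$ meets $[d-k+2+c]$.
\end{lemma}

\begin{proof}
Put $a=d-k+2+c$. We show $N_k^{a,k+1}(S_d(U))=0$ by induction on $|U|$. If no part in $U$ exceeds $c$, then $S_d(U)$ has at most $d+1+c=a+k-1$ vertices and the claim is clear. Otherwise $k\ge2$. The hypothesis then holds for $\hat U$ with $(d,k)$, and for $\tilde U$ with $(d-2,k-1)$, for which $a$ becomes $a-1$. Now apply Proposition \ref{key} and Lemma \ref{squeezed}.
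\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $U$ be any $d$-ideal. By Theorem \ref{main} and Lemma \ref{squeezed}, Lemma \ref{encode} applies to $\Delta(S_d(U))$. Put $U^*=U(\Delta(S_d(U)))$. It suffices to prove $U^*=U$, for then the choice $U=U(\Sigma)$ gives $\Delta(S_d(U))=\Sigma$ for both shiftings.

We use two properties of the map $U\mapsto U^*$. By \eqref{hU} and Lemma \ref{squeezed}, $U^*$ and $U$ have equally many members of each length. Also, $U_1\subset U_2$ implies $U_1^*\subset U_2^*$. Indeed, the faces of $S_d(U)$ with at most $d/2$ elements are those of $B_d(U)$, they determine the faces of $\Delta(S_d(U))$ of those sizes, and algebraic shifting preserves inclusions of complexes \cite{K}.

We argue by induction on $|U|$, the case $U=\{\emptyset\}$ being clear. By the induction hypothesis, $U^*$ contains every order ideal properly contained in $U$. Hence $U\subset U^*$, and we are done by counting, unless $U$ consists of all subdiagrams of a single partition $\lambda$. In that case $U^*=(U\setminus\{\lambda\})\cup\{\mu\}$ for some $\mu$ of length $k=l(\lambda)$. Deleting the last row of $\mu$ gives a member of $U^*\setminus\{\mu\}\subset U$, so $\mu_r\le\lambda_r$ for $r<k$. The least element of $T(\mu)$ is $\mu_k+d+2-k$, so Lemma \ref{vanish} with $c=\lambda_k$ gives $\mu_k\le\lambda_k$. Thus $\mu\in U$, and $U^*=U$ by counting.
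\end{proof}

\end{document}
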